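# Hilbert Functions of $s^N$ General Fat Points of $\mathbf P^N$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $I$ be the ideal of $s^N$ general points of $\mathbf P^N$, where $N\ge 3$ and $s\ge 2$. Iarrobino's conjecture predicts that every symbolic power $I^{(m)}$ has the Hilbert function obtained by counting conditions. We prove this for all $N$ and $s$ when $m\ge 2sN^3$. In $\mathbf P^3$ we prove it for $m\ge (s-2)/3$, and we find the minimal free resolution of $I^{(m)}$ for $m\ge 2s$. The conjecture follows for every $m$ when $N=3$ and $s\le 20$, and when $s=2$ and $N\le 7$. The ground field is algebraically closed of characteristic zero.

## 1. Introduction

A point of multiplicity $m$ imposes $\binom{m+N-1}{N}$ linear conditions on hypersurfaces of $\mathbf P^N$. The interpolation problem asks when the conditions coming from $n$ general points are as independent as possible. The case in which $n=s^N$ is a perfect power has been singled out ever since Nagata [N] showed that a plane curve with $s^2\ge 16$ general points of multiplicity $m$ has degree greater than $sm$.

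In the plane this case is now understood. Harbourne, Holay and Fitchett [HHF] showed, by placing the points on a smooth curve of degree $s$, that the conditions are independent in all degrees $d\ge sm+(s-3)/2$. Harbourne and Roé [HR] found the Hilbert function for infinitely many $m$ for each $s$. Evain [E2] found it for all $m$; see also [CM].

For $N\ge3$, Iarrobino [Ia] conjectured the answer, and Evain [E1] proved the analogue of Nagata's inequality: a hypersurface with $s^N$ general points of multiplicity $m$ has degree greater than $sm$, unless $(N,s)=(3,2)$. The exact results that we know of require the multiplicity or the number of points to be small. They include double points [AH1], multiplicities up to five in $\mathbf P^3$ [BBCS], at most eight points of $\mathbf P^3$ [DL], and degrees that are large in terms of a fixed multiplicity [AH2]. Recent work of OpenAI [O], in the form given by Ito [It], shows that the Seshadri constant of $n\ge 3^N$ very general points is $n^{-1/N}$. This gives the leading term in $m$ of the least degree of a hypersurface with $n$ general points of multiplicity $m$, but it does not give the Hilbert function.

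Our main result, Theorem 2.2, finds that least degree exactly for $s^N$ points, in every dimension, once $m$ exceeds an explicit bound. The degree is $sm+\lceil c\rceil$, where $c=((N-1)s-N-1)/2$, and the conditions are independent from that degree on. Thus for each $N$ and $s$ the conjecture holds for all but finitely many $m$. We do not settle the remaining small multiplicities in general. Section 6 lists cases in which none remain.

One half of the proof is the specialization of [HHF, §5], with a complete intersection curve in place of a plane curve. That specialization cannot give the other half, since the $m$-th power of an equation of the curve has degree only $sm$. We therefore move some of the points off the curve, along the coordinate directions of its normal bundle. The number of extra zeros that this gives the troublesome forms grows linearly with $m$, while the number of zeros lost elsewhere is bounded. Exchanges of this kind underlie the differential Horace methods of [AH2] and [E2]. Degenerating to the normal bundle of a curve, with points off the zero section, is also a step in OpenAI's proof of Nagata's conjecture as presented by Tevelev [T].

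## 2. Background

Throughout, $k$ is an algebraically closed field of characteristic zero and $R=k[x_0,\dots,x_N]$. We fix integers $N\ge3$, $s\ge2$ and $m\ge1$, and we put
$$n=s^N,\qquad q=N-1,\qquad \delta=s^{q},\qquad c=\frac{qs-N-1}{2}.$$
Note that $c\ge0$. Let $I(m)\subset R$ be the ideal of forms vanishing to order at least $m$ at $n$ general points, and let $\alpha(m)$ be the least $d$ with $I(m)_d\neq0$.

**Definition 2.1:** The ideal $I(m)$ has the *expected Hilbert function* if, for all $d\ge0$,
$$\dim I(m)_d=\max\left\{0,\ \binom{d+N}{N}-n\binom{m+N-1}{N}\right\}.$$

**Theorem 2.2:** *Consider $s^N$ general points of $\mathbf P^N$.*

*(a) If $m\ge 2sN^3$, then $I(m)$ has the expected Hilbert function and $\alpha(m)=sm+\lceil c\rceil$.*

*(b) If $N=3$ and $m\ge (s-2)/3$, then $I(m)$ has the expected Hilbert function and $\alpha(m)=sm+s-2$. This formula for $\alpha(m)$ fails for all smaller $m$.*

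*(c) Let $N=3$ and $m\ge 2s$. Put $a=sm+s-2$ and $h=(m+1)\binom{s+1}{3}$. Then the minimal free resolution of $I(m)$ is*
$$0\to R(-a-3)^{\binom{a+2}{2}-h}\to R(-a-2)^{(a+1)(a+3)-3h}\to R(-a-1)^{\binom{a+3}{2}-3h}\oplus R(-a)^{h}\to I(m)\to0 .$$

**Proof:** Part (a) is Theorem 4.1. Parts (b) and (c) are Theorem 5.1. ◇

All of our arguments use a smooth complete intersection curve $C\subset\mathbf P^N$, cut out by general forms $F_1,\dots,F_q$ of degree $s$. It is connected and projectively normal, of degree $\delta$. Its canonical bundle is $\mathcal O_C(2c)$, so its genus $g$ satisfies $g-1=c\delta$.

**Notation 2.3:** Write $\phi(t)=h^0(C,\mathcal O_C(t))$. By Riemann–Roch,
$$\phi(t)\ge (t-c)\delta,\quad\text{with equality if } t>2c. \tag{1}$$
Since $\mathcal O_C(s)$ is effective of degree $n$, we also have
$$\phi(t)\le\phi(t+s)\le\phi(t)+n. \tag{2}$$

We will use the following classical fact repeatedly.

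**Lemma 2.4:** *Let $W$ be a finite dimensional space of sections of a line bundle on $C$, and let $a_1,\dots,a_n\ge0$ be integers. For general $p_1,\dots,p_n\in C$, the sections in $W$ vanishing to order at least $a_i$ at each $p_i$ form a space of dimension $\max\{0,\dim W-\sum a_i\}$.*

**Proof:** In characteristic zero the Wronskian of a basis of $W$ is not identically zero. Hence the vanishing orders of $W$ at a general point are $0,1,\dots,\dim W-1$. Choosing the points one after another gives a tuple with the stated property, and the property is open. ◇

## 3. Conjectures

For a perfect power number of points, Iarrobino's conjecture [Ia] reads as follows.

**Conjecture 3.1:** *For $s^N$ general points of $\mathbf P^N$, the ideal $I(m)$ has the expected Hilbert function for every $m$.*

**Remark 3.2:** For a given $m$ it is enough to find an integer $a$ such that $I(m)_{a-1}=0$ and the conditions are independent in all degrees $d\ge a$. Independence in one degree implies independence in all higher degrees. So each of the two requirements is an open condition on the points, and we may verify them at different configurations.

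**Remark 3.3:** For such an $a$, the ideal $I(m)$ is $(a+1)$-regular. Its $i$-th syzygies, with the generators counted as $i=0$, therefore lie in degrees $a+i$ and $a+i+1$. The analogue of Lorenzini's Minimal Resolution Conjecture [L] asks that no degree occur in two consecutive terms of the resolution. Theorem 2.2(c) confirms this for $s^3$ points of $\mathbf P^3$ when $m\ge2s$.

## 4. When $N$ is arbitrary

**Theorem 4.1:** *If $m\ge2sN^3$, then $I(m)$ has the expected Hilbert function and $\alpha(m)=sm+\lceil c\rceil$.*

We prove this after treating separately the degrees above and below $sm+c$. The first statement extends the planar argument of [HHF, §5].

**Proposition 4.2:** *For all $m\ge 1$ and $d\ge sm+c$, the $n$ general points of multiplicity $m$ impose independent conditions on $R_d$, and $I(m)_d\ne0$.*

**Proof:** Take general points $p_1,\dots,p_n$ of $C$. Let $P=p_1+\dots+p_n$ be their divisor on $C$, and let $Z\subset\mathbf P^N$ be the scheme with multiplicity $m$ at each of them.

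At each point, local equations of the $F_i$ together with a parameter along $C$ form a system of parameters of $\mathbf P^N$. Filter $\mathcal O_Z$ by the powers of the ideal of $C$. For $0\le j<m$, the $j$-th quotient is then a direct sum of copies of $\mathcal O_{(m-j)P}$, one for each monomial of degree $j$ in $F_1,\dots,F_q$. The later quotients are zero.

By (1) we have $\phi(d-sj)\ge(m-j)n$. By Lemma 2.4 and projective normality, $R_{d-sj}$ therefore maps onto the sections of $\mathcal O_{(m-j)P}(d-sj)$. Multiplying by the monomials in the $F_i$, we see that $R_d\to H^0(\mathcal O_Z(d))$ is surjective on each quotient of the filtration. Hence it is surjective.

Its kernel contains $F_1^mx_0^{d-sm}$, so $\dim R_d$ exceeds the length of $Z$. Surjectivity persists for general points of $\mathbf P^N$, and both assertions follow. ◇

For lower degrees we work on the total space $\pi:T\to C$ of the normal bundle $\mathcal O_C(s)^{\oplus q}$. Let $u_1,\dots,u_q$ be the fiber coordinates corresponding to the summands. If $\mathcal E$ is a vector bundle on $\mathbf P^N$, a section of $\pi^*(\mathcal E(d)|_C)$ is a finite sum
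$$\sigma=\sum_{\mathbf j}g_{\mathbf j}u^{\mathbf j},\qquad g_{\mathbf j}\in H^0\big(C,\mathcal E(d-s|\mathbf j|)|_C\big),$$
where $\mathbf j=(j_1,\dots,j_q)\in\mathbf Z_{\ge0}^q$ and $|\mathbf j|=j_1+\dots+j_q$. The *support* of $\sigma$ is the set of $\mathbf j$ with $g_{\mathbf j}\ne0$.

**Lemma 4.3:** *Suppose that $\mathcal E(d)$ has a nonzero section vanishing to order at least $m$ at $n$ general points of $\mathbf P^N$. Then, for any $n$ points of $T$ lying over distinct points of $C$, some nonzero section of $\pi^*(\mathcal E(d)|_C)$ vanishes to order at least $m$ at each of them.*

**Proof:** Let $\mathcal X\to\operatorname{Spec}k[[t]]$ be the deformation to the normal cone of $C$. Over the chart $x_l\neq0$ it is given by the equations $F_i/x_l^s=tu_i$. It is smooth, its generic fiber is $\mathbf P^N_{k((t))}$, and its special fiber is $T$. By smoothness the given points extend to disjoint sections of $\mathcal X$. These give $n$ distinct points of $\mathbf P^N_{k((t))}$.

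The existence of a nonzero section with the given multiplicities is a closed condition on tuples of distinct points. It holds for general tuples, so it holds for this one. Multiply such a section by the power of $t$ that makes it regular on $\mathcal X$ and nonzero along $T$, and call the result $\tilde\sigma$.

If $\mathcal J$ is the ideal of one of the $n$ sections of $\mathcal X$, then $\mathcal O_{\mathcal X}/\mathcal J^m$ has no $t$-torsion. Since $\tilde\sigma$ vanishes modulo $\mathcal J^m$ on the generic fiber, it vanishes modulo $\mathcal J^m$ on $\mathcal X$. Thus $\tilde\sigma|_T$ is as required. ◇

We now choose the points of $T$. Let $r\ge0$ be an integer with $qr\le n$. Divide $n$ distinct points of $C$ into sets $P_0,P_1,\dots,P_q$, where each of $P_1,\dots,P_q$ has $r$ elements. Over each point of $P_0$ take the zero vector. Over each point of $P_i$, for $i\ge1$, take a nonzero vector in the $i$-th summand. We call the result a *configuration of type $r$*.

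**Lemma 4.4:** *Let $\sigma\ne0$ vanish to order at least $m$ at each point of a configuration of type $r$. Let $b,\lambda\ge0$ be integers such that $|\mathbf j|\le m+b$ on the support of $\sigma$, and put $B=b+\lambda+1$. Then there is an index $\mathbf j$ in the support such that, with $\mu=m-|\mathbf j|$, the section $g_{\mathbf j}$ has order at least $\mu$ at each point of $P_0$ and one of the following holds:*

*(i) $\mu>\lambda$, and $g_{\mathbf j}$ has order at least $\mu-B$ at each point of $P_1,\dots,P_q$;*

*(ii) $-b\le\mu\le\lambda$, and $g_{\mathbf j}$ has order at least $\mu+j_i+1-B$ at each point of $P_i$, for $1\le i\le q$.*

**Proof:** Let $\mathbf j$ be any index in the support, and put $\mu=m-|\mathbf j|$. The assertion at the points of $P_0$ is immediate.

Fix $i\ge1$ and $p\in P_i$. Choose a parameter $z$ on $C$ at $p$, and trivialize the bundles near $p$. The point of the configuration over $p$ is given by $z=0$, $u_i=w$ and $u_l=0$ for $l\ne i$, where $w\neq 0$. Let $\nu$ be the number of indices in the support that agree with $\mathbf j$ outside the $i$-th place, counting $\mathbf j$ itself. The coefficient of $\prod_{l\ne i}u_l^{j_l}$ in $\sigma$ has the form
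$$G=\sum_{a\in A}G_a(z)\,u_i^a,\qquad |A|=\nu,\qquad j_i\in A,\qquad G_{j_i}=g_{\mathbf j}.$$
It has order at least $m-\sum_{l\neq i}j_l=\mu+j_i$ at $(z,u_i)=(0,w)$.

As in the usual proof of Hajós's lemma on multiple roots of sparse polynomials, apply to $G$ the operator
$$\prod_{a\in A,\ a\ne j_i}\Big(u_i\frac{\partial}{\partial u_i}-a\Big).$$
This lowers the order by at most $\nu-1$. The result is a nonzero integer times $g_{\mathbf j}u_i^{j_i}$, and $u_i$ is a unit at our point. Hence
$$\operatorname{ord}_p g_{\mathbf j}\ \ge\ \mu+j_i+1-\nu. \tag{3}$$

Call an index $\mathbf j'$ *high* if $m-\lambda\le|\mathbf j'|\le m+b$. A line parallel to a coordinate axis contains at most $B$ high indices. If all indices in the support are high, then $\nu\le B$, and (3) gives (ii) for any $\mathbf j$ in the support.

Otherwise choose $\mathbf j$ with $|\mathbf j|$ maximal among the indices in the support that are not high. An index counted by $\nu$ is then either high or has $i$-th entry at most $j_i$. So $\nu\le j_i+1+B$, and (3) gives (i). ◇

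**Proposition 4.5:** *Let $e,\lambda\ge0$ and $r\ge1$ be integers with $qr\le n$, and put $B=\lfloor e/s\rfloor+\lambda+1$. Assume that*
$$qrB\le(\lambda+1)n-\phi\big(e+s(\lambda+1)\big) \tag{4}$$
*and*
$$r\big(m-2q(B-1)\big)\ge\phi(e). \tag{5}$$
*Then $I(m)_{sm+e}=0$.*

**Proof:** Suppose not. Take a configuration of type $r$ over general points of $C$. Lemma 4.3, with $\mathcal E=\mathcal O$, gives a nonzero $\sigma$ vanishing to order at least $m$ at its points. The coefficient $g_{\mathbf j}$ is a section of $\mathcal O_C(e+s\mu)$, where $\mu=m-|\mathbf j|$. So $\mu\ge-b$ on the support, where $b=\lfloor e/s\rfloor$.

Let $\mathbf j$ be given by Lemma 4.4, and let $S$ be the sum, over all $n$ points, of the lower bounds given there for the order of $g_{\mathbf j}$. We will show that $S\ge\phi(e+s\mu)$. Replacing negative bounds by zero only increases $S$. Moreover, only finitely many lists of bounds can occur, so we may assume that Lemma 2.4 holds for all of them at our points. It will follow that $g_{\mathbf j}=0$, which is a contradiction.

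In case (i), we get from (4) and (2) that
$$S=\mu n-qrB\ \ge\ (\mu-\lambda-1)n+\phi\big(e+s(\lambda+1)\big)\ \ge\ \phi(e+s\mu).$$

In case (ii) we have $|\mu|\le B-1$. Since $\sum j_i=m-\mu$, the points of $P_1,\dots,P_q$ contribute
$$r\big(m+(q-1)\mu-q(B-1)\big).$$
If $\mu<0$, we use the bound zero on $P_0$. Then $S\ge r(m-2q(B-1))\ge\phi(e)\ge\phi(e+s\mu)$, by (5) and (2). If $\mu\ge0$, the points of $P_0$ contribute a further $\mu(n-qr)$, so
$$S=\mu n+r\big(m-\mu-q(B-1)\big)\ \ge\ \mu n+\phi(e)\ \ge\ \phi(e+s\mu).$$
This completes the proof. ◇

**Remark 4.6:** We have $c=0$ only when $(N,s)=(3,2)$, and in this case $I(m)_{2m-1}=0$ for all $m$. To see this, apply Lemma 4.3 to a configuration of type $0$. Each coefficient $g_{\mathbf j}$ is a section of a line bundle of degree $8\mu-4$ with at least $8\mu$ zeros, so it vanishes.

**Proof** (of Theorem 4.1): Put $e=\lceil c\rceil-1$. By Proposition 4.2 and Remark 3.2, it suffices to show that $I(m)_{sm+e}=0$. By Remark 4.6 we may assume that $c>0$, so that $0\le e\le c-\frac12$.

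Let $\lambda$ be the largest integer with $e+s\lambda\le2c$. Then $B=\lfloor e/s\rfloor+\lambda+1$ is the number of integers in $[0,2c]$ that are congruent to $e$ modulo $s$. Since $2c=qs-q-2$, we have $B\le q$, and $B\le\lfloor q/2\rfloor$ if $s=2$. By (1), the right side of (4) equals $(c-e)\delta$, which is at least $\delta/2$.

We claim that $qB\le\delta/2$. For $s\ge3$ this follows from $q^2\le3^q/2$, which holds for $q\ge2$. For $s=2$ we have $q\ge3$, and it follows from $q\lfloor q/2\rfloor\le2^{q-1}$.

Hence $r=\lfloor\delta/(2qB)\rfloor$ is positive. It satisfies $qr\le n$ and (4), and $r\ge\delta/(4q^2)$. Finally,
$$\phi(e)\le e\delta+1\le c\delta<qs\delta/2 .$$
Thus (5) holds as soon as $m\ge2sq^3+2q(q-1)$, and in particular for $m\ge2sN^3$. Proposition 4.5 now applies. ◇

## 5. When $N=3$

In this section $q=2$, $c=s-2$ and $g=(s-2)s^2+1$.

**Theorem 5.1:** *Consider $s^3$ general points of $\mathbf P^3$.*

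*(a) We have $\alpha(m)=sm+s-2$ if and only if $m\ge(s-2)/3$. In that case $I(m)$ has the expected Hilbert function.*

*(b) If $m\ge2s$, then the minimal free resolution of $I(m)$ is the one in Theorem 2.2(c).*

**Example 5.2:** For $27$ general points and every $m\ge1$, the least degree of a surface with multiplicity $m$ at each point is $3m+1$, and $\dim I(m)_{3m+1}=4(m+1)$. For $64$ points the least degree is $4m+2$ and the dimension is $10(m+1)$. For $125$ points they are $5m+3$ and $20(m+1)$.

For the resolution we need the kernel $\mathcal M$ of the evaluation map $R_1\otimes\mathcal O_{\mathbf P^3}\to\mathcal O_{\mathbf P^3}(1)$. If $A$ is a line bundle on a curve in $\mathbf P^3$, then $H^0(\mathcal M\otimes A)$ is the kernel of $R_1\otimes H^0(A)\to H^0(A(1))$.

**Lemma 5.3:** *Put $\ell=2$ if $s=3$, and $\ell=\lfloor s/2\rfloor^2$ otherwise. If $A$ is a general line bundle on $C$ of degree at most $g-1+\ell$, then $H^0(C,\mathcal M\otimes A)=0$.*

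**Proof:** The vanishing is an open condition, and it is preserved when points are subtracted from $A$. So it is enough to find one such $A$ of degree $g-1+\ell$.

If $s=3$, then $g=10$, and a general $A$ of degree $11$ defines a base point free pencil. By the base point free pencil trick, the kernel in question is $H^0(A^{-1}(1))$. This is zero, since $A^{-1}(1)$ has degree $-2$.

For other $s$, specialize each of $F_1$ and $F_2$ to a product of $\lfloor s/2\rfloor$ general quadrics, times a general linear form if $s$ is odd. The resulting complete intersection $C_0$ is nodal. Its components $C_1,C_2,\dots$ are $\ell$ smooth elliptic quartics together with, for odd $s$, some smooth conics and a line.

Let $D_i$ be the divisor on $C_i$ of its intersections with the earlier components. Choose a line bundle $A$ on $C_0$, given by a divisor supported at smooth points, such that $A_i=A|_{C_i}(-D_i)$ has degree $1$ on each quartic and degree $-1$ on each rational component. Then $A$ has a filtration with quotients $A_i$, so $\chi(A)=\ell$.

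On a rational component, $A_i$ has no sections. On a quartic, $h^0(A_i)=1$, and the quartic lies in no plane. Thus $H^0(\mathcal M\otimes A_i)=0$ for every $i$, and so $H^0(\mathcal M\otimes A)=0$. The points of the divisor can be carried along when $C_0$ is deformed to a general complete intersection. The lemma follows by semicontinuity. ◇

**Proof** (of Theorem 5.1): (a) The case $s=2$ follows from Proposition 4.2 and Remark 4.6. For $s\ge3$, apply Proposition 4.5 with $e=s-3$, $\lambda=0$ and $r=\binom s2$. Here $B=1$. By (1), $\phi(2s-3)=(s-1)s^2$, so (4) says that $2r\le s^2$, which is true. Also $\phi(s-3)=\binom s3=r(s-2)/3$, so (5) says that $m\ge(s-2)/3$. Together with Proposition 4.2, this gives $\alpha(m)$ and the Hilbert function for such $m$.

For the converse, count forms and conditions in degree $sm+s-3$. The difference is
$$\binom{s(m+1)}{3}-s^3\binom{m+2}{3}=\frac{s(m+1)}{6}\big(s(s-3m-3)+2\big).$$
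This is positive if $3m\le s-3$, and then $\alpha(m)<sm+s-2$.

(b) Put $a=sm+s-2$. We first show that $R_1\otimes I(m)_a\to I(m)_{a+1}$ is injective. Take $r=\lfloor\ell/2\rfloor$, with $\ell$ as in Lemma 5.3. For $s\ge3$ we have
$$rm\ge2sr\ge\binom{s+1}{3}. \tag{6}$$
Indeed, $r=1,2,2,4$ for $s=3,4,5,6$, and for $s\ge7$ the inequality follows from $r\ge(s-3)(s+1)/8$.

A nonzero element of the kernel is a section of $\mathcal M(a)$ vanishing to order at least $m$ at the $n$ general points. By Lemma 4.3, it gives a nonzero $\sigma$ vanishing to that order on a configuration of type $r$ over general points of $C$. Its coefficients lie in
$$H^0\big(\mathcal M(s-2+s\mu)|_C\big)\subset R_1\otimes H^0\big(\mathcal O_C(s-2+s\mu)\big),$$
so they vanish for $\mu<0$. We may therefore apply Lemma 4.4 with $b=\lambda=0$.

In case (i) we have $1\le\mu\le m$. Regarding the sets $P_i$ as divisors, we obtain a nonzero section of $\mathcal M\otimes A$, where
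$$A=\mathcal O_C(s-2+s\mu)\big(-\mu P_0-(\mu-1)(P_1+P_2)\big).$$
This line bundle has degree $g-1+2r\le g-1+\ell$. The set $P_0$ consists of $s^3-2r\ge g$ general points, and multiplication by $\mu$ is surjective on the Jacobian. So $A$ is general of its degree, and this contradicts Lemma 5.3.

In case (ii) we have $\mu=0$. Each of the four components of $g_{\mathbf j}$ is a section of $\mathcal O_C(s-2)$ with order at least $j_1$ on $P_1$ and at least $j_2$ on $P_2$. These orders add up to $rm$. If $s\ge3$, then $rm\ge\phi(s-2)$ by (6), and Lemma 2.4 gives $g_{\mathbf j}=0$. If $s=2$, then $g_{\mathbf j}$ lies in $H^0(\mathcal M|_C)$, which is zero because $C$ lies in no plane. This proves injectivity.

By (a), the ideal begins in degree $a$, where its dimension is
$$\binom{a+3}{3}-s^3\binom{m+2}{3}=(m+1)\binom{s+1}{3}=h.$$
Since $R/I(m)$ is Cohen–Macaulay of dimension one, the minimal resolution of $I(m)$ has three terms $G_0,G_1,G_2$. By Remark 3.3, $G_i$ is generated in degrees $a+i$ and $a+i+1$. We have just shown that $G_1$ has no generator of degree $a+1$. By minimality, $G_2$ then has none of degree $a+2$.

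To find the ranks, reduce modulo a general linear form. This gives an ideal in three variables with the same Betti numbers. It has dimension $h$ in degree $a$, and it contains all forms of degree $a+1$. It therefore has $\binom{a+3}{2}-3h$ minimal generators of degree $a+1$. The socle of the quotient is its component of degree $a$, so $G_2$ has rank $\binom{a+2}{2}-h$. The rank of $G_1$ follows, since the alternating sum of the ranks is $1$. ◇

## 6. Additional Results

In the following cases, the multiplicities that our bounds leave out are covered by earlier work, and Conjecture 3.1 holds in full.

**Corollary 6.1:** *Let $2\le s\le20$. For $s^3$ general points of $\mathbf P^3$, the ideal $I(m)$ has the expected Hilbert function for every $m$.*

**Proof:** By Theorem 5.1(a) we may assume that $3m\le s-3$, so that $m\le5$. General simple points always have the expected Hilbert function. So we may also assume that $m\ge2$, and hence that $s\ge9$. Then $\dim R_{10}=286<s^3$, so no nonzero form of degree at most $10$ passes through the points.

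For $d\ge11$ we use the main theorem of [BBCS]. It states that, in characteristic zero, a general union of points of $\mathbf P^3$ with multiplicities between $2$ and $5$ imposes conditions of maximal rank on $R_d$ for all $d\ge11$. ◇

**Corollary 6.2:** *The ideal $I(m)$ has the expected Hilbert function for every $m$ in the following cases: $2^N$ general points of $\mathbf P^N$ with $4\le N\le7$; $81$ or $625$ general points of $\mathbf P^4$; and $243$ general points of $\mathbf P^5$.*

**Proof:** The case $m=1$ is clear. The case $m=2$ follows from the Alexander–Hirschowitz theorem [AH1]. It states that $n$ general double points impose conditions of maximal rank in degree $d$, unless $d=2$ and $2\le n\le N$, or $(N,d,n)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$ and $(4,4,14)$.

For $m\ge3$, take $e=\lceil c\rceil-1$ and $\lambda=0$ in Proposition 4.5. In each case $e<s$. Hence $B=1$, $\phi(e)=\binom{e+N}{N}$ and $\phi(e+s)=\binom{e+s+N}{N}-q\,\phi(e)$. We choose $r$ as in the table.

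| $N$ | $s$ | $e$ | $\phi(e)$ | $n-\phi(e+s)$ | $r$ |
|---|---|---|---|---|---|
| 4 | 2 | 0 | 1 | 4 | 1 |
| 5 | 2 | 0 | 1 | 15 | 3 |
| 6 | 2 | 1 | 7 | 15 | 3 |
| 7 | 2 | 1 | 8 | 56 | 9 |
| 4 | 3 | 1 | 5 | 26 | 8 |
| 4 | 5 | 4 | 70 | 120 | 40 |
| 5 | 3 | 2 | 21 | 75 | 18 |

In every row $qr\le n-\phi(e+s)$ and $3r\ge\phi(e)$. So (4) and (5) hold, and the result follows from Propositions 4.2 and 4.5. ◇
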